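# One-factorizations from weak expansion: pseudorandom graphs, odd graphs and distance-regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $d$-regular graph of even order and large degree has a 1-factorization if its bipartite double cover satisfies a polylogarithmic isoperimetric inequality. No relation between the order and the degree is assumed. In particular, for large $d$, every $(n,d,\lambda)$-graph of even order with $\lambda\le d-2(\log d)^{40}$ has a 1-factorization. The previous bound was $\lambda\le d^{1-\varepsilon}$, and ours answers a question of Ferber and Jain. We also prove the Biggs–Fiorini–Wilson conjecture on the chromatic index of the odd graph $O_k$ for all large $k$. More generally, all but finitely many distance-regular graphs of even order have a 1-factorization, and the same holds for connected Kneser graphs.

## 1. Introduction

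A *1-factorization* is a partition of the edges of a graph into perfect matchings. An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices whose eigenvalues, apart from one copy of $d$, have absolute value at most $\lambda$. Graphs are simple unless called multigraphs, and $\log$ is the natural logarithm.

### Previous results

**Expanders.** Ferber and Jain [FJ] proved that large $(n,d,\lambda)$-graphs of even order have a 1-factorization if $d\ge d_0(\varepsilon)$ and $\lambda\le d^{1-\varepsilon}$. They asked whether $\lambda\le cd$ suffices for a small constant $c$, or even $\lambda\le d-C$ for a large constant $C$.

For $\lambda\le c(\varepsilon)d$, Draganić et al. [D+] found $(1-\varepsilon)d/2$ edge-disjoint Hamilton cycles, which gives an approximate 1-factorization. Recent results under weaker expansion [BJ, Mü] concern a single Hamilton cycle. The exact results on dense graphs [CKLOT, KO, Ov] require degree linear in $n$.

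**Odd graphs.** The Kneser graph $K(m,k)$ has the $k$-subsets of an $m$-set as vertices, with disjoint sets adjacent. The odd graph $O_k=K(2k-1,k-1)$ has even order exactly when $k$ is not a power of 2. A conjecture from the 1970s, originating with Biggs [Bi] and stated by Fiorini and Wilson [FW], says that $O_k$ then has a 1-factorization unless $k=3$. It has been checked by computer for $k\le11$ [FV].

**Distance-regular graphs.** Cioabă, Guo and Haemers [CGH] studied diameter two. They proved that large primitive strongly regular graphs of even order have 1-factorizations, except possibly for block graphs of Steiner 2-designs and their complements.

### New results

The *double cover* $\Gamma$ of $G=(V,E)$ has vertex set $U=V\times\{\pm1\}$. Each edge $uv$ of $G$ has two *lifts* in $\Gamma$, namely $(u,1)(v,-1)$ and $(u,-1)(v,1)$. Let $\partial T$ be the number of edges of $\Gamma$ leaving $T\subseteq U$.

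**Theorem 1.** There is an absolute constant $d_0$ with the following property. Let $G$ be a $d$-regular graph of even order $n$, with $d\ge d_0$. If
$$\partial T\ge d(\log|T|)^{40}\qquad\text{whenever } d\le |T|\le n, \tag{1}$$
then $G$ has a 1-factorization.

**Corollary 2.** For large $d$, every $(n,d,\lambda)$-graph of even order with $\lambda\le d-2(\log d)^{40}$ has a 1-factorization.

**Corollary 3.** All but finitely many connected distance-regular graphs of even order have a 1-factorization. In particular, the odd graph conjecture holds for all large $k$.

**Corollary 4.** For large $d$, every connected edge-transitive $d$-regular graph of even order and diameter at most $\exp(d^{1/50})$ has a 1-factorization. This includes all but finitely many connected Kneser graphs of even order.

Corollary 2 settles the question about $\lambda\le cd$. The version with $\lambda\le d-C$ remains open. We do not compute $d_0$, so finitely many odd graphs also remain undecided.

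### Method

The starting point is the idea of [CGH, Lemma 2.2 and Theorem 2.3]. Split the graph into regular pieces, each with its own halving of the vertex set. Spend some perfect matchings on the edges inside the halves, and finish with König's theorem that regular bipartite graphs have 1-factorizations. Ferber and Jain use a randomized scheme of this kind, and we follow its outline.

Under (1), the difficulty is that random choices must be accurate on every cut, although $n$ is unbounded in terms of $d$. We count minimal cuts and apply the local lemma, in the spirit of Karger's cut sampling [Ka]. Random choices of *vertices* are not concentrated enough for this. We therefore control them only on graphs obtained by identifying sets of vertices with a common neighbour, and recover all cuts by averaging.

## 2. Counting bonds

A *bond* of a connected multigraph will mean a nonempty proper vertex set $S$ such that $S$ and its complement both induce connected subgraphs. Write $\delta S$ for the set of edges leaving $S$.

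Exponential bounds on the number of minimal cuts are central in percolation. See [EST], and see [HST] for the recent proof of the Benjamini–Schramm isoperimetric conjecture and a weighted extension. We claim no priority for this principle, but we prove the quantitative form that we need.

**Lemma 5.** Let $\kappa\ge2$ and $\kappa(m)=\kappa(\log_2 2m)^4$. Suppose an $N$-vertex multigraph satisfies $|\delta S|\ge\kappa(|S|)$ for $1\le|S|\le N/2$. For vertices $x\ne y$, the number of bonds $S$ with $x\in S$, $y\notin S$ and $|\delta S|\le B$ is at most $\exp(O(B\log\kappa/\kappa))$.

*Proof.* Choose such a bond $S$ uniformly at random and put $f=1_S$. Then $\ell(u,v)=\Pr(f(u)\ne f(v))$ is a pseudometric, and the edges have total length at most $B$.

*Step 1: short trees.* Let $A_1,\dots,A_k$ be vertex sets of size at least $m$. Give the pair $ij$ weight $\ell(A_i,A_j)$, the minimum distance between the two sets. We claim that a minimum spanning tree on $\{1,\dots,k\}$ has weight at most $4B/\kappa(m)$.

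Let $c(\tau)$ be the number of components formed by the pairs of weight at most $2\tau$. The tree has weight $2\int_0^\infty(c(\tau)-1)\,d\tau$. For each component, take the closed $\tau$-neighbourhood of the union of its sets. These neighbourhoods are disjoint, so if $c(\tau)\ge2$, each has at least $\kappa(m)$ boundary edges.

Let $a(u)=\ell(u,\bigcup A_i)$. An edge $uv$ can leave a neighbourhood containing $u$ only if $a(u)\le\tau<a(u)+\ell(u,v)$. Hence $\kappa(m)\int(c(\tau)-1)\,d\tau\le2B$, which proves the claim.

Apply the claim to all singletons, double the tree and take shortcuts. This gives a cyclic order of the vertices of length at most $8B/\kappa$. For $m\le N$, let $r_m(v)$ be the length of the segment of $m$ consecutive vertices starting at $v$. Then $\sum_v r_m(v)\le8mB/\kappa$. Applying the claim to these segments shows that any vertex set $Z$ can be ordered as a path of length at most
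$$8B/\kappa(m)+2\sum_{v\in Z}r_m(v). \tag{2}$$

*Step 2: a linear representation.* Let $Z_0$ be the whole vertex set. While $|Z_j|\ge2$, order $Z_j$ as in (2) with $m=m_j=\lceil2^{j/2}\rceil$. A fair coin decides whether $Z_{j+1}$ consists of the odd or the even positions. Since $|Z_j|\le\lceil N/2^j\rceil$, we have $m_j\le N$ throughout.

Each discarded vertex $u$ has *level* $j$. Choose as its parent $u^*$ a neighbour in the order. Let $\ell_j$ be the sum of $\ell(u,u^*)$ over level $j$. A vertex survives $j$ coin tosses with probability at most $2^{-j}$, so
$$\mathbb E\ell_j\le 8B/\kappa(m_j)+16\cdot2^{-j}m_jB/\kappa.$$
We can therefore fix the coins so that $\sum_j(j+1)^2\ell_j=O(B/\kappa)$.

Define a vector $w=w(S)$ by $w_u=(j+1)(f(u)-f(u^*))$, where $j$ is the level of $u$. Then $\mathbb E\|w\|^2=O(B/\kappa)$. Levels strictly increase towards the root of the parent tree. Summing along the tree path from $x$ to $v$ gives
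$$f(v)=1+\langle\phi_v,w\rangle,\qquad \|\phi_v\|^2\le2\sum_{j\ge1}j^{-2}<4,$$
where $\phi_v$ does not depend on $S$.

*Step 3: entropy.* We reveal values of $f$ one at a time. Let $p(v)$ be the current conditional probability that $v\in S$. Use the following rule, with fixed tie-breaking.

* (a) If some $p(v)$ lies in $[\kappa^{-2},1-\kappa^{-2}]$, query $v$.
* (b) Otherwise put $S_0=\{v:p(v)>1/2\}$. Query an end $v$ of an edge of $\delta S_0$ with $p(v)\notin\{0,1\}$, and charge the query to that edge.

When neither is possible, $\delta S_0\subseteq\delta S$. Since $S$ is a bond, $x\in S_0$ and $y\notin S_0$, this forces $S=S_0$. By the chain rule, the entropy of $S$ is the expected sum of the binary entropies of the queries.

The conditional mean of $w$ is a martingale. Its increment $\Delta$ at a query of $v$ satisfies $\langle\phi_v,\Delta\rangle=f(v)-p(v)$. By orthogonality of increments, the expected sum of $p(v)(1-p(v))$ over all queries is at most $4\mathbb E\|w\|^2$. A query of type (a) has entropy $O(p(v)(1-p(v))\log\kappa)$. These queries therefore contribute $O(B\log\kappa/\kappa)$.

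Each edge is charged at most twice. When charged, it lies in $\delta S$ with conditional probability at least $1-2\kappa^{-2}\ge1/2$. So the expected number of queries of type (b) is at most $4B$, and each has entropy $O(\kappa^{-2}\log\kappa)$. The entropy of $S$ is the logarithm of the number of bonds, so the lemma follows. ∎

## 3. Controlling all cuts

In Sections 3 and 4, $G$ is $d$-regular of even order and satisfies (1) **with exponent 39 in place of 40**. Throughout, $d$ is sufficiently large and $L=\log d$. Implicit constants are absolute.

For $|T|\le d$, bipartiteness of $\Gamma$ gives $\partial T\ge d|T|-|T|^2/2\ge d|T|/2$. Thus $\Gamma$ is $d$-edge-connected. It follows that $\Gamma$ has no cut vertex, so singletons are bonds.

### Notation and flows

Put $s(v,\pm1)=\pm1$. For a function $g$ on vertices, write $g(T)=\sum_{x\in T}g(x)$. For a multiset $K$ of pairs from $U$, let $\partial_KT$ count the pairs separated by $T$. For $K\subseteq E(\Gamma)$, put
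$$D_K(T)=\sum_{x\in T}s(x)\deg_K(x).$$
Edges inside $T$ contribute zero and boundary edges contribute $\pm1$, so $|D_K(T)|\le\partial_KT$. When $F\subseteq E(G)$, the symbols $\partial_F$ and $D_F$ refer to the set of all lifts of $F$. For $X\subseteq U$, let $E(X)$ be the set of edges of $\Gamma$ meeting $X$.

We use the max-flow min-cut theorem in the following form. If $|g(S)|\le\theta|\delta S|$ for all vertex sets $S$ of a graph, then some flow has net outflow $g$ and absolute value at most $\theta$ on each edge. It can be chosen integral if $g$ and $\theta$ are integral. Orienting $\Gamma$ from positive to negative vertices gives:

**(F)** Let $K$ be a subgraph of $\Gamma$ on $W$, and let $b:W\to\mathbb Z$. Suppose that
$$\Big|\sum_{x\in S}s(x)b(x)-\theta D_K(S)\Big|\le\theta'\partial_KS\quad\text{for all }S\subseteq W.$$
Then $K$ has edge weights in $[\theta-\theta',\theta+\theta']$ with weighted degrees $b$. If the weights lie in $[0,1]$, then $K$, being bipartite, has a subgraph with degrees $b$.

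### Coarse sets

**Lemma 6.** Fix $\beta\in(0,1]$. Suppose every vertex of $\Gamma$ has at least $\beta d$ neighbours in $Y\subseteq U$. There is a list $\mathcal R$ of at most $3d$ maps $\rho:U\to Y$ such that:

* $\rho(x)$ is always adjacent to $x$;
* every nonempty fibre has size at least $d^{1/3}$;
* for uniform $\rho\in\mathcal R$ and all $x,y$, we have $\Pr(\rho(x)=y)\le3/(\beta d)$.

*Proof.* Let $k=\lfloor\sqrt d\rfloor$ and $r=\lceil2d/k\rceil$. By Chernoff's bound and the symmetric local lemma, $Y$ has a partition $Y_1,\dots,Y_k$ such that every vertex has between $\beta d/(2k)$ and $2d/k$ neighbours in each part.

For each $i$, form a bipartite multigraph between a copy of $U$ and $Y_i$. Give each $x\in U$ exactly $r$ edges, spread as evenly as possible over its neighbours in $Y_i$. The multiplicities lie between $1$ and $6/\beta$, so each $y\in Y_i$ has degree at least $d$. Split $y$ into vertices of degree $r$ and at most one vertex of smaller degree.

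By König's theorem, the resulting multigraph has a proper $r$-edge-colouring. Each colour defines a map $U\to Y_i$ with fibres of size at least $\lfloor d/r\rfloor\ge d^{1/3}$. There are $kr\in[2d,3d]$ maps in all, and at most $6/\beta$ of them send $x$ to $y$. ∎

Write $T^\rho=\rho^{-1}(T)$. If $Y\subseteq W\subseteq U$ and $K=\Gamma[W]$, the last property gives
$$\mathbb E_\rho|(T\triangle T^\rho)\cap W|\le\frac{6\,\partial_KT}{\beta d},\qquad \mathbb E_\rho\,\partial_KT^\rho\le\frac{7\,\partial_KT}{\beta}. \tag{3}$$

Consider any list of at most $d^2$ maps obtained from Lemma 6. A set is *coarse* if it is a union of fibres of one map $\rho$ in the list. It is a *coarse bond* if it is a bond of the multigraph $\Gamma/\rho$ obtained by identifying each fibre to a vertex. Bonds of $\Gamma$ itself are *fine bonds*. Unless stated otherwise, we use a fixed list $\mathcal R_0$ given by Lemma 6 with $Y=U$ and $\beta=1$.

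Lemma 5 applies to $\Gamma$ with $\kappa=\Theta(d)$. It applies to $\Gamma/\rho$ with $\kappa=dL^{30}$. Indeed, a cut with at least $m$ fibres on each side has size at least
$$d\big(\log(md^{1/3})\big)^{39}\ge dL^{30}(\log_22m)^4.$$
So coarse bonds have $\partial T\ge dL^{30}$. The numbers of fine and coarse bonds with $\partial T=B$ that separate a given pair are at most
$$\exp(O(LB/d))\quad\text{and}\quad\exp(O(L^{-29}B/d)), \tag{4}$$
respectively.

**Reduction to bonds.** Every nonempty proper $T\subset U$ can be written as $1_T=\sum_i1_{T_i}+\text{constant}$, where the $T_i$ are fine bonds whose boundaries partition that of $T$. To see this, for each component $C$ of $\Gamma[T]$, take the complements of the components of $\Gamma-C$. The same argument in $\Gamma/\rho$ decomposes coarse sets into coarse bonds.

Under this decomposition, $\partial_K$ is additive for $K\subseteq E(\Gamma)$ and subadditive for any multiset of pairs. A function $g(T)$ is additive if $g(U)=0$. The estimates obtained below for fine or coarse bonds therefore extend to all sets or all coarse sets, respectively.

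**Lemma 7.** Let $\xi_\alpha$ be finitely many independent random variables. Associate with each a set $P_\alpha$ of at most $d^2$ pairs from $U$, such that $\sum_\alpha\partial_{P_\alpha}T\le d^2\partial T$ for all $T$. An *event at $T$* is an event determined by those $\xi_\alpha$ with $\partial_{P_\alpha}T>0$.

Suppose we are given an event at each fine bond $T$ of probability at most $\exp(-L^2\partial T/d)$, and an event at each coarse bond $T$ of probability at most $\exp(-L^{-28}\partial T/d)$. Then some outcome avoids them all.

*Proof.* For each event $A$, let $z_A$ be the square root of its stated probability bound. By (4), the sum of $z_A$ over the bonds separating a fixed pair is at most
$$\sum_{B\ge d}e^{-L^2B/(3d)}+\sum_{B\ge dL^{30}}e^{-L^{-28}B/(3d)}\le d^{-7}.$$
An event $A$ at $T$ involves at most $d^2\partial T$ variables, each with at most $d^2$ pairs. Hence the product of $1-z_{A'}$ over events $A'$ sharing a variable with $A$ is at least $\exp(-2\partial T/d^3)\ge z_A$. Thus $\Pr(A)\le z_A\prod(1-z_{A'})$, and the asymmetric local lemma applies. ∎

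In particular, each singleton may carry a bad event of probability at most $e^{-L^2}$.

**Lemma 8 (edge sampling).** Let $0<\alpha,p\le1$ with $\alpha^2pd\ge L^3$. Let $K_1,\dots,K_J$, where $J\le d$, be random subsets of $E(\Gamma)$. Suppose the memberships of each edge are determined by a variable attached to its projection in $G$, and these variables are independent. Suppose also that $\Pr(e\in K_j)\le p$ for all $e,j$. Then in some outcome, for all $j$ and $T$, both $\partial_{K_j}T$ and $D_{K_j}(T)$ are within $\alpha p\,\partial T$ of their expectations.

*Proof.* Each quantity is a sum of independent terms of absolute value at most 2, with total variance at most $2p\,\partial T$. By Bernstein's inequality, the probability of some failure at $T$ is at most $4d\exp(-\alpha^2p\,\partial T/8)$. Apply Lemma 7 to the fine bonds, with $P_e$ consisting of the two lifts of $e$. ∎

**Lemma 9.** $G$ has a perfect matching $M$ with $\partial_MT\le2L^4\partial T/d$ for all $T$.

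*Proof.* Sample edges of $G$ with probability $p=L^4/d$. Lemma 8 with $\alpha=1/10$ gives $F\subseteq E(G)$ such that $0.9p\,\partial T\le\partial_FT\le1.1p\,\partial T$ and
$$\Big|s(T)-\frac{D_F(T)}{pd}\Big|\le\frac{\partial T}{10d}\le\frac{\partial_FT}{9pd}.$$
By (F), the lifts of $F$ have weights of at least $8/(9pd)$ with all weighted degrees 1. Averaging the two lifts of each edge gives such a weighting of $F$.

If $S\subseteq V$ and $3\le|S|\le n-3$, then $\partial(S\times\{\pm1\})\ge3d$. So the weight leaving $S$ is at least $\frac89\cdot\frac9{10}\cdot\frac32>1$. As $n$ is even, every odd set has weight at least 1 leaving it. By Edmonds' perfect matching polytope theorem [Ed], the weighting is a convex combination of perfect matchings of $F$. Take any one of them. ∎

### From coarse sets to all sets

A subgraph $K$ of $\Gamma$ on $W$ is *$\gamma$-robust* if every $S\subseteq W$ has an *extension* $T\subseteq U$, meaning $T\cap W=S$, with $\partial_KS\ge\gamma\,\partial T$.

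A set $X\subseteq U$ is *$\alpha$-sparse* if every vertex has at most $\alpha d$ neighbours in $X$, and $\partial_{E(X)}T\le\alpha\,\partial T$ for all coarse $T$.

**Lemma 10.**

(a) If $|g(x)|\le\alpha d$ for all $x\in U$ and $|g(T)|\le\alpha\,\partial T$ for all coarse $T$, then $|g(T)|\le13\alpha\,\partial T$ for all $T$.

(b) If $K$ is $\gamma$-robust on $W$ and $X\subseteq W$ is $\alpha$-sparse, then $K-X$ is $(\gamma-13\alpha)$-robust.

*Proof.* (a) We have $|g(T)|\le\alpha\,\partial T^\rho+\alpha d|T\triangle T^\rho|$. Average over $\rho\in\mathcal R_0$ using (3).

(b) Given $S\subseteq W\setminus X$, choose $S'\subseteq W$ with $S'\setminus X=S$ and $\partial_KS'$ minimum. Let $T$ extend $S'$ with $\partial_KS'\ge\gamma\,\partial T$. Put $T'=(T\setminus X)\cup(T^\rho\cap X)$. The sets $T'$ and $T^\rho$ differ only outside $X$, where degrees in $E(X)$ are at most $\alpha d$. By the minimality of $S'$,
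$$\gamma\,\partial T\le\partial_KT'\le\partial_{K-X}S+\partial_{E(X)}T'\le\partial_{K-X}S+\alpha\,\partial T^\rho+\alpha d|T\triangle T^\rho|.$$
Average again. ∎

## 4. Regular bipartite factors

Fix $M$ as in Lemma 9, and put
$$\eta=L^{-10},\qquad\varepsilon=L^{-11},\qquad t=\lceil L^{23}\rceil.$$
A map $\sigma_i:V\to\{\pm1\}$ *cuts* an edge if its ends get different signs. Put $W_i=\{(v,\sigma_i(v)):v\in V\}$ and $\Gamma_i=\Gamma[W_i]$. Projection identifies $\Gamma_i$ with the spanning subgraph of $G$ formed by the edges that $\sigma_i$ cuts.

**Proposition 11.** There are maps $\sigma_1,\dots,\sigma_t$ such that:

1. every edge outside $M$ is cut by between $(1-\eta)t/2$ and $(1+\eta)t/2$ of them;
2. $|D_{\Gamma_i}(T)-\frac d2s(T\cap W_i)|\le27\varepsilon\,\partial T$ for all $i$ and $T$;
3. each $\Gamma_i$ is $c_1$-robust, for an absolute constant $c_1>0$.

*Proof.* Independently for each $i$ and each $m\in M$, give the ends of $m$ opposite signs in $\sigma_i$, uniformly at random. We expose these choices in two stages. Each $m$ is independently *early* with probability $\zeta=1/1000$. Stage one reveals the early edges and their signs, and stage two reveals the other signs. In each stage, all the choices for one edge $m$ form a single variable. Let $Z\subseteq U$ consist of the vertices over the ends of early edges.

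Define
$$g_i(x)=s(x)\,1_{W_i}(x)\,\big(|N_\Gamma(x)\cap W_i|-d/2\big).$$
Assertion 2 concerns $g_i(T)$, and $g_i(U)=0$ always. Let $g_i^0=\mathbb Eg_i$, and let $g_i^1$ be the conditional expectation of $g_i$ given stage one. Given $x\in W_i$, its neighbour along the lift of $M$ lies in $W_i$, and each other neighbour does so with probability $1/2$. Thus $g_i^0=s/4$. Since $d\,s(T)=D_\Gamma(T)$, we get $|g_i^0(T)|\le\partial T/d$.

*Concentration.* Let $P_m$ consist of the edges of $\Gamma$ meeting the four vertices over the ends of $m$. These sets satisfy the hypothesis of Lemma 7. The lifts of $M$ inside $W_i$ form a perfect matching $M_i$ of $W_i$, so
$$g_i(T)=D_{\Gamma_i}(T)-\tfrac d2D_{M_i}(T).$$
Changing the variable of $m$ changes each of $g_i(T)$, $g_i^1(T)$, $\partial_{\Gamma_i}T$ and $\partial_{E(Z)}T$ by at most
$$a_m=\partial_{P_m}T+d\,\partial_{\{m\}}T.$$
Here $a_m\le6d$, and $\sum_m a_m=O(L^4\partial T)$ by Lemma 9. By McDiarmid's inequality, in either stage a deviation of $\varepsilon\,\partial T$ from the mean has probability at most $2\exp(-\Omega(L^{-26}\partial T/d))$. At a coarse bond, this is small enough for Lemma 7 even after a union bound over $O(t)$ quantities.

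*Stage one.* By Lemma 7, we can fix an outcome with the following properties for all $i$.

* For coarse $T$, we have $|g_i^1(T)-g_i^0(T)|\le\varepsilon\,\partial T$ and $\partial_{E(Z)}T\le3\zeta\,\partial T$.
* Every vertex has $\zeta d\pm d^{2/3}$ neighbours in $Z$, and $\zeta d/2\pm d^{2/3}$ neighbours in $Z\cap W_i$.
* Assertion 1 holds for every edge outside $M$ whose ends both lie on early edges.

Failures of the last two properties are events at singletons. Their probability at one vertex is at most $O(t)e^{-\Omega(d^{1/3})}+2de^{-\eta^2t/2}\le e^{-L^2}$.

It follows that $|g_i^1(x)|\le2d^{2/3}$ for all $x$. Also $Z$ is $3\zeta$-sparse, so $\Gamma-Z$ is $\frac12$-robust by Lemma 10(b). Apply Lemma 6 with $Y=Z\cap W_i$ and $\beta=\zeta/3$ to obtain a list $\mathcal R_i$. These lists are fixed before stage two.

*Stage two.* Each edge of $\Gamma-Z$ lies in $\Gamma_i$ with conditional probability at least $1/4$. Apply Lemma 7 with the combined list $\mathcal R_0,\dots,\mathcal R_t$. For all $i$ and all sets $T$ that are coarse for this list, we obtain
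$$|g_i(T)-g_i^1(T)|\le\varepsilon\,\partial T,\qquad\partial_{\Gamma_i}T\ge\tfrac14\partial_{\Gamma-Z}T-\varepsilon\,\partial T. \tag{5}$$
Using singleton events as before, we also ensure assertion 1 for the remaining edges, and that every vertex has $d/2\pm3d^{2/3}$ neighbours in each $W_i$. Lemma 10(a), applied to $g_i-g_i^1$ and to $g_i^1-g_i^0$, now gives assertion 2.

*Robustness.* Fix $i$ and write $W=W_i$, $K=\Gamma_i$. Given $S\subseteq W$, choose an extension $T$ with $\partial T$ minimum. For $\rho\in\mathcal R_i$, put $\Delta=(T\triangle T^\rho)\cap W$. By the robustness of $\Gamma-Z$ and (5), some set $T'$ agrees with $T^\rho$ outside $Z$ and satisfies
$$\partial T'\le2\,\partial_{\Gamma-Z}T^\rho\le8\,\partial_KT^\rho+8\varepsilon\,\partial T^\rho.$$

Let $\Delta'=(T\triangle T')\cap W\cap Z$. Each $y\in\Delta'$ has at least $d/4$ neighbours $u\in W\setminus Z$. For each such $u$, either $u\in\Delta$, or the edge $yu$ is separated by one of $T,T'$. Hence
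$$d|\Delta'|/4\le\partial_KS+\partial T'+d|\Delta|.$$
Changing $T'$ on at most $|\Delta|+|\Delta'|$ vertices makes it an extension of $S$. By the minimality of $T$,
$$\partial T\le\partial T'+d|\Delta|+d|\Delta'|\le5\,\partial T'+4\,\partial_KS+5d|\Delta|.$$
Averaging over $\rho$ with (3) gives $\partial T\le O(\partial_KS)+O(\varepsilon)\,\partial T$. This proves assertion 3. ∎

**Proposition 12.**

(a) $G$ has a spanning $\lfloor d/8\rfloor$-regular subgraph $H$ whose edges are all cut by $\sigma_1$, such that $\partial_HT\le\partial T/2$ for all $T$. Its copy in $\Gamma_1$ is $c_2$-robust, for an absolute constant $c_2>0$.

(b) $G$ decomposes into spanning regular bipartite graphs and one spanning regular graph $R$ with $\partial_RT\le7\eta\,\partial T$ for all $T$.

*Proof.* For (a), put $k=1$ and $r=\lfloor d/8\rfloor$. For (b), put $k=t$ and $r=\lfloor(1-3\eta)d/t\rfloor$. In both cases let $q=2r/d\ge1/t$.

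Independently give each edge outside $M$ at most one label. For each $i\le k$ such that $\sigma_i$ cuts it, the edge is *$i$-fixed* with probability $(1-\eta)q$ and *$i$-flexible* with probability $2\eta q$. These probabilities sum to at most 1. In case (b) this follows from Proposition 11(1) and $(1+\eta)^2(1-3\eta)\le1$.

Let $A_i$ and $B_i$ be the copies in $\Gamma_i$ of the $i$-fixed and $i$-flexible edges. Apply Lemma 8 with $p=1$ and $\alpha=\varepsilon/t$ to these sets, to the set of lifts of labelled edges, and to the set of lifts of edges with no fixed label. Proposition 11(2) and $\partial_MT\le\varepsilon\,\partial T$ give
$$D_{A_i}(T)+\tfrac12D_{B_i}(T)=r\,s(T\cap W_i)+O(\varepsilon q\,\partial T).$$
For $S\subseteq W_i$, choose an extension $T$ by Proposition 11(3). Since $\varepsilon=o(\eta)$,
$$\partial_{B_i}S\ge c_1\eta q\,\partial T,\qquad\partial_{A_i}S\ge\tfrac12c_1q\,\partial T.$$
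So (F) applies to $B_i$ with $\theta=\theta'=1/2$ and $b=r-\deg_{A_i}$. We obtain an $r$-regular graph on $W_i$ that contains $A_i$ and is contained in $A_i\cup B_i$. It is $(c_1q/2)$-robust. The projections of these $k$ graphs are edge-disjoint.

In case (a), $1/5\le q\le1/4$, and each edge is labelled with probability at most $(1+\eta)/4$. This gives both assertions about $H$.

In case (b), no edge of the remainder $R$ has a fixed label. An edge outside $M$ has no fixed label with probability at most $1-(1-\eta)^2(1-4\eta)\le6\eta$. Hence $\partial_RT\le(6\eta+2\varepsilon)\,\partial T$. ∎

## 5. Proof of Theorem 1

Take $H$ from Proposition 12(a). Write $h=\lfloor d/8\rfloor$, $\sigma=\sigma_1$ and $W=W_1$, and let $K$ be the copy of $H$ on $W$.

The double cover of $G-E(H)$ retains at least half of every cut. So $G-E(H)$ satisfies (1) with its own degree and exponent 39. By Proposition 12(b), it decomposes into spanning regular bipartite graphs and a spanning regular graph $R$ with
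$$\partial_RT\le8\eta\,\partial T\quad\text{for all }T.$$
Here and below, $\partial$, $L$, $\eta$ and coarse sets refer to the original graph $G$. The degree $r_0$ of $R$ is at most $8\eta d$.

Call an edge of $R$ *inner* if $\sigma$ does not cut it. It is *positive* or *negative* according to the sign of its ends. We will find disjoint perfect matchings of $H\cup R$ that cover all inner edges. What remains of $H\cup R$ is then regular and bipartite, so König's theorem completes the proof.

**Step 1: pair positive edges with negative edges.** Choose one end of each inner edge as its *base*. Let $g(v)$ be $\sigma(v)$ times the number of inner edges based at $v$. For $S\subseteq V$, summing signed degrees in $R$ and in $H$ gives
$$|2g(S)-r_0\sigma(S)|\le e_R(S,V\setminus S),\qquad h|\sigma(S)|\le e_G(S,V\setminus S).$$
Thus $|g(S)|\le40\eta\,e_G(S,V\setminus S)$.

Lemma 8 with $p=80\eta$ and $\alpha=1/2$ gives $F\subseteq E(G)$ with $40\eta\,\partial T\le\partial_FT\le120\eta\,\partial T$. Hence $F$ carries an integral flow with unit capacities and net outflow $g$. Decomposing this flow pairs the positive inner edges with the negative ones, so that paired bases are joined by edge-disjoint paths in $F$. These paths are used only for the next estimate.

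Consider a pair $Q=(uv,u'v')$, with $uv$ positive and with a path $P$ between the bases $u$ and $u'$. Let $X_Q\subseteq W$ consist of the four vertices over $u,v,u',v'$. If $P$ has odd length, couple $u$ with $u'$ and $v$ with $v'$. Otherwise couple $u$ with $v'$ and $v$ with $u'$. Let $\Pi_Q$ be the resulting partition of $X_Q$ into two couples.

Each couple has opposite signs and is joined by an odd walk in $P\cup\{uv,u'v'\}$. This walk lifts to a walk between the corresponding vertices of $W$. Therefore
$$\sum_Q\partial_{\Pi_Q}T\le2(\partial_FT+\partial_RT)=O(\eta\,\partial T).$$
Put $y_Q(T)=d\,\partial_{\Pi_Q}T+\partial_{E(X_Q)}T$. Each vertex lies in at most $r_0$ sets $X_Q$, so
$$0\le y_Q(T)\le6d,\qquad\sum_Qy_Q(T)=O(\eta d\,\partial T). \tag{6}$$

**Step 2: split the pairs into sparse classes.** Put $\alpha=L^{-1/2}$. Assign each $Q$ independently and uniformly to one of $\lceil\eta Ld\rceil$ groups. We require, for every group $\mathcal Q$:

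* $\sum_{Q\in\mathcal Q}y_Q(T)\le\alpha\,\partial T$ for all coarse $T$;
* $\sum_{Q\in\mathcal Q}|N_\Gamma(x)\cap X_Q|\le\alpha d$ for every $x\in U$;
* every vertex lies in at most $L^3$ sets $X_Q$ with $Q\in\mathcal Q$.

The three means are $O(\partial T/L)$, $O(d/L)$ and $O(1/L)$. By Chernoff's bound, the individual failure probabilities are at most $2^{-\alpha\partial T/(6d)}$, $2^{-\alpha d/4}$ and $2^{-L^3}$. Take a union bound over the groups and apply Lemma 7 with $P_Q=\Pi_Q\cup E(X_Q)$. Its hypothesis follows from (6). Thus all three requirements can be met.

Greedily divide each group into at most $4L^3$ classes, so that the sets $X_Q$ within a class are disjoint. There are $O(d/L^6)$ classes. Add empty classes to make their number $J=\lceil d/L^5\rceil$.

Let $X_j$ be the union of the sets $X_Q$ in class $j$. It is $\alpha$-sparse, so $K-X_j$ is $(c_2/2)$-robust by Lemma 10(b).

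Define $f_j(x)=s(x)|N_K(x)\cap X_j|$ for $x\in W\setminus X_j$, and $f_j(x)=0$ elsewhere. Then $|f_j(x)|\le\alpha d$ and
$$D_{K\cap E(X_j)}(T)=f_j(T)+h\,s(T\cap X_j).$$
Each couple has opposite signs, so $|s(T\cap X_Q)|\le\partial_{\Pi_Q}T$. Thus $|f_j(T)|$ is at most the sum of $y_Q(T)$ over class $j$, which is at most $\alpha\,\partial T$ for coarse $T$. Lemma 10(a) gives
$$|f_j(T)|\le13\alpha\,\partial T\quad\text{for all }T. \tag{7}$$

**Step 3: complete each class.** Colour the edges of $K$ independently and uniformly with $J$ colours. Let $K_j$ be the graph on $W\setminus X_j$ formed by the edges of $K-X_j$ with colour $j$. Since $\alpha^2d/J\ge L^3$, we can fix an outcome satisfying Lemma 8 with $p=1/J$.

Given $S\subseteq W\setminus X_j$, choose an extension $T$ using the robustness of $K-X_j$. We have $D_{K-X_j}(S)=h\,s(S)-f_j(T)$. With $\theta=J/h$, Lemma 8 and (7) give
$$|s(S)-\theta D_{K_j}(S)|\le\frac{14\alpha}{h}\,\partial T\le\frac{c_2/2-\alpha}{h}\,\partial T\le\theta\,\partial_{K_j}S.$$
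By (F) with $b=1$ and $\theta'=\theta$, the graph $K_j$ has nonnegative edge weights with all weighted degrees 1. Hence it has a perfect matching.

The projection of this matching, together with the inner edges of class $j$, is a perfect matching of $H\cup R$. These $J$ matchings are edge-disjoint and cover all inner edges. ∎

## 6. Applications

**Proof of Corollary 2.** The eigenvalues of $\Gamma$ are those of $G$ and their negatives. Its second largest eigenvalue is therefore at most $\lambda$. For $|T|\le n$, the standard spectral cut bound gives
$$\partial T\ge(d-\lambda)|T|/2\ge|T|(\log d)^{40}.$$
The function $x/(\log x)^{40}$ is increasing for $x\ge e^{40}$, so (1) follows. ∎

For Corollaries 3 and 4, König's theorem lets us assume that $G$ is not bipartite. Let $D$ be its diameter. Every vertex lies on an odd closed walk of length at most $2D+1$, so $\Gamma$ has diameter at most $3D+1$. A connected non-bipartite edge-transitive graph is vertex-transitive. In both corollaries, the size $b(r)$ of a ball of radius $r$ in $\Gamma$ is independent of its centre.

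The next lemma is the usual geodesic averaging argument; compare [BS].

**Lemma 13.** Let $G$ be connected, non-bipartite, and either edge-transitive or distance-regular. If $T\ne\emptyset$ and $b(r)\ge2|T|$, then $\partial T\ge d|T|/(4r)$.

*Proof.* Choose $x\in U$ uniformly, then $y$ uniformly from its ball of radius $r$, then a uniform shortest path from $x$ to $y$. We claim that all edges of $\Gamma$ are used with the same probability.

If $G$ is edge-transitive, then so is $\Gamma$, and the claim follows. If $G$ is distance-regular, classify pairs in $U$ by their distance in $G$ and the product of their signs. This is a symmetric association scheme, in which adjacency in $\Gamma$ is one relation. Let $N_i(x,y)$ count the shortest paths from $x$ to $y$ when their distance is $i$, and be zero otherwise. Let $N_i'$ be obtained by inverting the nonzero entries of $N_i$. Both matrices lie in the Bose–Mesner algebra. The probability of traversing the arc $(u,v)$ is the $(u,v)$ entry of
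$$\frac1{2n\,b(r)}\sum_{i+j+1\le r}N_iN'_{i+j+1}N_j.$$
This matrix also lies in the algebra, which proves the claim.

Each of the $nd$ edges is therefore used with probability at most $r/(nd)$. With probability at least $|T|/(4n)$ we have $x\in T$ and $y\notin T$, and then the path uses a boundary edge. ∎

**Proof of Corollary 3.** There are only finitely many distance-regular graphs of each valency at least 3 [BDKM]. Those of even order and valency at most 2 are bipartite. So we may assume that $d$ is large.

Pyber [Py] proved that $D\le5\log_2n$ for distance-regular graphs of valency at least 3. Let $k_i$ be the size of a sphere of radius $i$ in $G$. The ratios $k_{i+1}/k_i$ are nonincreasing, by the monotonicity of the intersection numbers. The largest sphere has size $k_j\ge n/(D+1)\ge\sqrt n$. For $i\le j$ it follows that
$$b(i)\ge k_i\ge k_j^{i/j}\ge2^{i/10}.$$

Let $d\le|T|\le n$. If $2|T|\le\sqrt n$, take $r=\min\{j,\lceil10\log_2(2|T|)\rceil\}$. Otherwise take $r=3D+1$. In both cases $b(r)\ge2|T|$ and $r=O(\log|T|)$. Lemma 13 gives $\partial T=\Omega(d|T|/\log|T|)$, which implies (1).

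The odd graph $O_k$ is distance-regular of valency $k$, so the last assertion follows. ∎

**Proof of Corollary 4.** Let $d\le|T|\le n$. The neighbourhoods of every third vertex on a shortest path are disjoint, so $b(r)\ge\min\{2n,dr/3\}$. Lemma 13 with $r=\lceil6|T|/d\rceil$ gives $\partial T\ge d^2/28$. This proves (1) when $\log|T|\le d^{1/45}$.

For larger $T$, take $r=3D+1\le\sqrt{|T|}$. Then $\partial T\ge d\sqrt{|T|}/4$, and (1) again holds.

For $m\ge2k+1$, the Kneser graph $K(m,k)$ is edge-transitive with degree $d=\binom{m-k}{k}>m/2$. Two $k$-sets that differ by one exchange have a common neighbour, so $D\le2k<2d$. The hypotheses therefore hold for all large $m$. ∎

**Remark.** The factor $(\log|T|)^{40}$ in (1) cannot be deleted, and edge-transitivity in Corollary 4 cannot be replaced by vertex-transitivity. The following example is in the spirit of Meredith's construction [Me].

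For odd $m$, replace every edge of the Petersen graph by $m$ parallel edges. Then replace every vertex by $K_{3m}$, attaching one external edge to each new vertex. The result is vertex-transitive, of degree $d=3m$, even order and bounded diameter. Its double cover is connected and vertex-transitive, hence $d$-edge-connected.

In a 1-factorization, parity forces every matching to use exactly one edge leaving each clique. The six perfect matchings of the Petersen graph would then occur with integer multiplicities $a_1,\dots,a_6$. Any two of them share an edge lying in no other, so $a_i+a_j=m$ for all $i\ne j$. This is impossible for odd $m$.
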